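# A fixed-weight proof of the Bauer–Hagger–Vasilevski theorem on Toeplitz algebras over the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Hagger and Vasilevski determined the structure and the irreducible representations of the C\*-algebra generated by Toeplitz operators on $\mathbb B^n$ whose symbols are products of a quasi-radial function and a function of vanishing oscillation on a smaller ball. Their proof rests on a semiclassical limit theorem for Bergman spaces with growing weight. We give a short proof that uses only textbook facts. The main observation is that a function of vanishing oscillation on the smaller ball also has vanishing oscillation on $\mathbb B^n$. Compactness of Hankel operators at one fixed weight then replaces the semiclassical theorem.

## 1. The theorem

### Notation

For $\mu>-1$, let $v_\mu$ be the probability measure on the unit ball $\mathbb B^p\subset\mathbb C^p$ with density proportional to $(1-|u|^2)^\mu$. Let $T_f^\mu$ be the Toeplitz operator with symbol $f$ on the Bergman space $A^2_\mu(\mathbb B^p)\subset L^2(v_\mu)$.

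Let $\varphi_z$ be the Möbius involution exchanging $0$ and $z$, and let $\beta(z,w)=\operatorname{artanh}|\varphi_z(w)|$ be the Bergman distance. For bounded continuous $f$ put
$$\omega_f(z,R)=\max_{\beta(z,w)\le R}|f(w)-f(z)|,\qquad \omega_f(R)=\sup_z\omega_f(z,R).$$
We write $f\in\mathrm{BUC}$ if $\omega_f(R)\to0$ as $R\to0$. We write $f\in\mathrm{VO}$ if $\omega_f(z,R)\to0$ as $|z|\to1$ for one, equivalently every, $R>0$. These are C\*-algebras, and $C(\overline{\mathbb B^p})\subset \mathrm{VO}\subset\mathrm{BUC}$.

(In [1], VO is written as $\mathrm{BUC}\cap\mathrm{VMO}_\partial$. This is the same space: for $f\in\mathrm{BUC}$, either condition says that all limits of the equicontinuous family $f\circ\varphi_z$ as $|z|\to1$ are constant.)

Fix $\lambda>-1$ and positive integers with $n=\ell+d$ and $\ell=k_1+\dots+k_m$. On $\mathbb B^n$ use the coordinates
$$z=(z',y)=\big(x\sqrt{1-|y|^2},\,y\big),\qquad x\in\mathbb B^\ell,\ y\in\mathbb B^d,$$
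so that
$$1-|z|^2=(1-|x|^2)(1-|y|^2).\tag{1}$$
Split $x=(x_{(1)},\dots,x_{(m)})$ with $x_{(j)}\in\mathbb C^{k_j}$. A function $a\in L^\infty(\mathbb B^\ell)$ is *quasi-radial* if it depends only on the radii $r_j=|x_{(j)}|$. Write $\mathbf T_{ac}$ for the Toeplitz operator on $A^2_\lambda(\mathbb B^n)$ with symbol $a(x)c(y)$. The algebra in question is
$$\mathcal T=C^*\big(\mathbf T_{ac}: a\text{ quasi-radial},\ c\in \mathrm{VO}(\mathbb B^d)\big).$$

For $\rho\in\mathbb Z_+^m$, let $\mathscr H_\rho\subset A^2_\lambda(\mathbb B^\ell)$ be the finite-dimensional space of polynomials homogeneous of degree $\rho_j$ in $x_{(j)}$ for each $j$. Put $\mu_\rho=\lambda+\ell+|\rho|$ and $A_\rho=A^2_{\mu_\rho}(\mathbb B^d)$. Let $\gamma_a(\rho)$ be the mean of $a$ with respect to $(1-|r|^2)^\lambda\prod_j r_j^{2\rho_j+2k_j-1}dr$. As we check in §2,
$$A^2_\lambda(\mathbb B^n)\cong\bigoplus_\rho\mathscr H_\rho\otimes A_\rho,\qquad \mathbf T_{ac}=\big[\gamma_a(\rho)T_c^{\mu_\rho}\big],\tag{2}$$
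where $[S_\rho]$ abbreviates $\bigoplus_\rho I\otimes S_\rho$.

Let $\mathrm{SO}\subset\ell^\infty(\mathbb Z_+^m)$ be the C\*-algebra generated by the sequences $\gamma_a$. Write $M(\cdot)$ for the maximal ideal space, and set
$$X=\mathbb Z_+^m\times\mathbb B^d,\qquad M=M(\mathrm{SO})\times M(\mathrm{VO}(\mathbb B^d)),\qquad \mathcal F=\mathrm{SO}\otimes\mathrm{VO}(\mathbb B^d)=C(M).$$
Thus $\mathcal F$ is the uniformly closed span of the functions $\gamma(\rho)c(y)$ on $X$. We shall see that $X$ is open and dense in $M$. Put $\Diamond=M\setminus X$ and
$$Q(F)=\big[T^{\mu_\rho}_{F(\rho,\cdot)}\big]\quad(F\in\mathcal F),$$
$$\mathcal J=\big\{[K_\rho]: \text{each }K_\rho\text{ is compact and }\|K_\rho\|\to0\text{ as }|\rho|\to\infty\big\}.$$

**Theorem 1** ([1, Lemma 6.1, Corollary 6.4, Theorems 6.5 and 6.6]).

(a) *$\mathcal T=\{Q(F)+K:F\in\mathcal F,\ K\in\mathcal J\}$, and $\mathcal J$ is the set of compact operators in $\mathcal T$.*

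(b) *$Q(F)$ is compact if and only if $F\in C_0(X)=c_0\otimes C_0(\mathbb B^d)$. The map $Q(F)+K\mapsto F|_\Diamond$ induces an isometric \*-isomorphism $\mathcal T/\mathcal J\cong C(\Diamond)$.*

(c) *Up to unitary equivalence, the irreducible representations of $\mathcal T$ are exactly*
$$\iota_\rho:[S_\sigma]\mapsto S_\rho\quad(\rho\in\mathbb Z_+^m),\qquad Q(F)+K\mapsto F(t)\quad(t\in\Diamond).$$
*They are pairwise inequivalent.*

The set $\Diamond$ is the disjoint union of $\mathbb Z_+^m\times(M(\mathrm{VO})\setminus\mathbb B^d)$ and $(M(\mathrm{SO})\setminus\mathbb Z_+^m)\times M(\mathrm{VO})$. These give the two families of one-dimensional representations listed in [1].

### Previous work

Bauer and Vasilevski [3] treated $n=2$ with $c$ continuous on the closed disc. The general theorem is due to Bauer, Hagger and Vasilevski [1], and theirs is the only proof I know. The later related papers [14, 15] concern commutative algebras.

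The proof in [1] uses two separate theorems on semi-commutators $T^\mu_{cc'}-T^\mu_cT^\mu_{c'}$. The first is their compactness at each weight, which goes back to [6, 7]. The second is their decay in norm as $\mu\to\infty$. This is the main theorem of [2], proved there through Hankel estimates uniform in $\mu$ and an asymptotic analysis of $\mu$-dependent BMO seminorms. The proof also imports results on Berezin transforms [5] and on the quasi-radial algebra [4]. It then constructs the symbol of a general element of $\mathcal T$ by taking limits on two pieces of $\Diamond$, gluing them, and correcting an approximating sequence with Tietze's theorem.

### What is new

The contribution is the proof, which is simpler in three ways.

1. **The semiclassical theorem is not needed.** One application of Cauchy–Schwarz (Lemma 2) shows that $z\mapsto c(y)$ lies in $\mathrm{VO}(\mathbb B^n)$. Both facts about semi-commutators then follow from compactness of Hankel operators at the single weight $\lambda$.
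2. **The limit-and-extension construction is not needed.** It is replaced by the fact that a \*-homomorphism has closed range.
3. **No research result is assumed.** The remaining inputs take a few lines each, and we prove even the classical Hankel estimate (Lemma 3).

In §5 the same two lemmas give the other structure theorems of [1], including the one for BUC symbols.

Several ideas are borrowed. Assembling all weights into one space over a larger domain goes back to Forelli and Rudin [9], and is used for quantization with smooth symbols in [10]. The proof of Lemma 3 is the usual Schur test, as in [7] and [2]. The closed-range argument is standard for Toeplitz algebras; compare [8]. Inequality (7) is an explicit instance of the familiar contraction of nearest-point projections in negative curvature.

## 2. Preliminaries

We use the following textbook facts on $\mathbb B^p$, with $N=p+1+\mu$; see [12, §§1.4, 2.2] and [13, Chapters 1–2].

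The monomials form an orthogonal basis of $A^2_\mu$, with $\|u^\alpha\|^2=\alpha!\,\Gamma(N)/\Gamma(N+|\alpha|)$. Hence
$$T^\mu_{|u_i|^2}u^\alpha=\frac{\alpha_i+1}{N+|\alpha|}u^\alpha,\qquad T^\mu_{1-|u|^2}u^\alpha=\frac{\mu+1}{N+|\alpha|}u^\alpha.\tag{3}$$

The reproducing kernel is $(1-\langle z,w\rangle)^{-N}$, and the normalized kernels $\kappa_z$ tend weakly to $0$ as $|z|\to1$. For $w=\varphi_z(u)$,
$$1-\langle w,z\rangle=\frac{1-|z|^2}{1-\langle u,z\rangle},\quad 1-|w|^2=\frac{(1-|z|^2)(1-|u|^2)}{|1-\langle u,z\rangle|^2},\quad dv_\mu(w)=\frac{(1-|z|^2)^N\,dv_\mu(u)}{|1-\langle u,z\rangle|^{2N}}.\tag{4}$$
In particular,
$$\cosh\beta(z,w)=\frac{|1-\langle z,w\rangle|}{\sqrt{(1-|z|^2)(1-|w|^2)}}.\tag{5}$$
With $d\zeta$ denoting surface measure, [12, Proposition 1.4.10] gives
$$\sup_{|z|<1}\int_{|\zeta|=1}|1-\langle \zeta,z\rangle|^{-t}\,d\zeta<\infty\qquad(t<p).\tag{6}$$
By Montel's theorem, multiplication by a bounded measurable function that tends to $0$ at the boundary is compact from $A^2_\mu$ to $L^2(v_\mu)$.

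From C\*-algebra theory [11] we use two facts.

- **(C1)** A \*-homomorphism has closed range, and an injective one is isometric.
- **(C2)** An irreducible representation that is nonzero on a closed ideal restricts to an irreducible representation of that ideal, and is determined by the restriction. Every irreducible representation of the compact operators $\mathcal K(H)$ is equivalent to the identity representation.

**Verification of (2).** The map $(x,y)\mapsto z$ has Jacobian $(1-|y|^2)^\ell$. By (1), therefore, $dv_\lambda(z)=dv_\lambda(x)\,dv_{\lambda+\ell}(y)$. For $p\in\mathscr H_\rho$, $q\in\mathscr H_\sigma$ and polynomials $g,h$ in $y$, homogeneity gives
$$\big\langle\mathbf T_{ac}\,p(z')g,\ q(z')h\big\rangle=\int_{\mathbb B^\ell} a\,p\bar q\,dv_\lambda\cdot\int_{\mathbb B^d} c\,g\bar h\,(1-|y|^2)^{(|\rho|+|\sigma|)/2}dv_{\lambda+\ell}.$$
By polar coordinates in each $x_{(j)}$, the first factor is $0$ if $\rho\ne\sigma$, and is $\gamma_a(\rho)\langle p,q\rangle$ if $\rho=\sigma$. In the latter case the second factor is $b_\rho\langle T^{\mu_\rho}_cg,h\rangle$ for a constant $b_\rho>0$. Taking $a=c=1$ shows that $p\otimes g\mapsto b_\rho^{-1/2}p(z')g(y)$ extends to a unitary. General $a$ and $c$ then give (2). ∎

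## 3. Two lemmas

For a function $c$ on $\mathbb B^d$, define $\hat c$ on $\mathbb B^n$ by $\hat c(z)=c(y)$.

**Lemma 2.** *If $z,w\in\mathbb B^n$ have coordinates $(x,y)$ and $(\xi,\eta)$, then*
$$\sinh\beta(y,\eta)\le\sqrt{1-|x|^2}\,\sinh\beta(z,w).\tag{7}$$
*Consequently, $c\in\mathrm{VO}(\mathbb B^d)$ implies $\hat c\in\mathrm{VO}(\mathbb B^n)$.*

*Proof.* With $D=\sqrt{(1-|y|^2)(1-|\eta|^2)}$ we have
$$1-\langle y,\eta\rangle=D\langle x,\xi\rangle+(1-\langle z,w\rangle).$$
Divide by $D$ and use (1), (5) and Cauchy–Schwarz:
$$\begin{aligned}\cosh\beta(y,\eta)&\le|\xi|\,|x|+\sqrt{1-|\xi|^2}\sqrt{1-|x|^2}\,\cosh\beta(z,w)\\&\le\big(|x|^2+(1-|x|^2)\cosh^2\beta(z,w)\big)^{1/2}.\end{aligned}$$
Squaring and subtracting $1$ gives (7). Hence, for bounded continuous $c$,
$$\omega_{\hat c}(z,R)\le\min\Big\{\omega_c(y,R),\ \omega_c\big(\sqrt{1-|x|^2}\,\sinh R\big)\Big\}.\tag{8}$$
Let $c\in\mathrm{VO}$ and fix $R$. The first entry is small when $|y|$ is near $1$. The second is small when $|x|$ is near $1$, by uniform continuity. By (1), $\max(|x|,|y|)\to1$ as $|z|\to1$. ∎

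Let $P$ be the projection onto $A^2_\lambda(\mathbb B^n)$, and let $H_fg=(I-P)(fg)$ for $g\in A^2_\lambda(\mathbb B^n)$. Put
$$h(u)=(1-|u|^2)^{-s},\qquad s=\tfrac34(\lambda+1).$$
The measure $h\,dv_\lambda$ is finite. Constants $C$ below depend only on $n$ and $\lambda$.

**Lemma 3.** *For bounded continuous $f$ on $\mathbb B^n$,*
$$\|H_fg\|^2\le C\int\Omega_f\,|g|^2\,dv_\lambda,\qquad\text{where}\quad \Omega_f(z)=\int\omega_f\big(z,\beta(0,u)\big)^2h(u)\,dv_\lambda(u).$$
*In particular, $H_f$ is compact if $f\in\mathrm{VO}(\mathbb B^n)$.*

*Proof.* Let $N=n+1+\lambda$ and $L(z,w)=|1-\langle z,w\rangle|^{-N}$. For measurable $\Phi\ge0$, substitute $w=\varphi_z(u)$ and use (4):
$$\begin{aligned}\int\Phi(\beta(z,w))L(z,w)h(w)\,dv_\lambda(w)&=h(z)\int\frac{\Phi(\beta(0,u))\,h(u)}{|1-\langle u,z\rangle|^{N-2s}}\,dv_\lambda(u)\\&\le C\,h(z)\int\Phi(\beta(0,u))\,h(u)\,dv_\lambda(u).\end{aligned}\tag{9}$$
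The inequality follows from polar coordinates and (6), since $N-2s=n-\frac{\lambda+1}2<n$.

The reproducing formula gives
$$|H_fg(z)|\le\int|f(z)-f(w)|\,L(z,w)\,|g(w)|\,dv_\lambda(w).$$
By Cauchy–Schwarz and (9) with $\Phi=1$,
$$|H_fg(z)|^2\le C\,h(z)\int\omega_f\big(w,\beta(w,z)\big)^2L(z,w)\,\frac{|g(w)|^2}{h(w)}\,dv_\lambda(w).$$
Integrate in $z$ and apply (9) with $z,w$ exchanged and $\Phi=\omega_f(w,\cdot)^2$. This proves the estimate.

If $f\in\mathrm{VO}$, then $\Omega_f$ is bounded and tends to $0$ at the boundary, by dominated convergence. So $g\mapsto\Omega_f^{1/2}g$ is compact, and hence so is $H_f$. ∎

The two lemmas together show that
$$\mathbf T_{cc'}-\mathbf T_c\mathbf T_{c'}=P\,\hat c\,H_{\hat c'}\quad\text{is compact for all }c,c'\in\mathrm{VO}(\mathbb B^d).\tag{10}$$

## 4. Proof of Theorem 1

By (2), every element of $\mathcal T$ has the form $[S_\rho]$, and $[\gamma(\rho)I]\in\mathcal T$ for every $\gamma\in\mathrm{SO}$. Since $0<\dim\mathscr H_\rho<\infty$, an operator $[S_\rho]$ is compact exactly when it belongs to $\mathcal J$.

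**Step 1: $\mathcal J\subset\mathcal T$.** By (3), the symbols $1-|x|^2$ and $|x_{(j)}|^2$ give the sequences
$$\gamma_0(\rho)=\frac{\lambda+1}{\mu_\rho+1},\qquad\gamma_j(\rho)=\frac{\rho_j+k_j}{\mu_\rho+1}.$$
The positive null sequences $\gamma_0,\gamma_0\gamma_1,\dots,\gamma_0\gamma_m$ separate the points of $\mathbb Z_+^m$. By Stone–Weierstrass, $c_0\subset\mathrm{SO}$. Thus $\mathcal T$ contains the projection $E_\rho$ onto the $\rho$-th summand of (2).

It also follows that $C_0(X)\subset\mathcal F$. So $M$ is a compactification of $X$, and $C_0(X)$ is the ideal of functions vanishing on $\Diamond$.

The C\*-algebra generated by the $T_c^{\mu_\rho}$, $c\in\mathrm{VO}$, contains the projection $\Pi$ onto the constants. Indeed, by (3), $\Pi$ is the spectral projection of $T^{\mu_\rho}_{1-|y|^2}$ for its isolated largest eigenvalue. For holomorphic polynomials $p,q$, this algebra therefore contains
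$$T^{\mu_\rho}_p\,\Pi\,T^{\mu_\rho}_{\bar q}=\langle\cdot,q\rangle p,$$
and so it contains all compact operators. Hence $\iota_\rho(\mathcal T)\supset\mathcal K(A_\rho)$, and $\iota_\rho$ is irreducible.

Multiplying by $E_\rho$ shows that $\mathcal T$ contains $E_\rho\mathcal J\cong\mathcal K(A_\rho)$. These ideals span a dense subspace of $\mathcal J$.

**Step 2: proof of (a).** The map $Q$ is linear and contractive, and it preserves adjoints. We have $Q(\gamma\otimes c)=[\gamma(\rho)I]\,\mathbf T_c$, so $Q(\mathcal F)\subset\mathcal T$. By (10),
$$Q(\gamma\gamma'\otimes cc')-Q(\gamma\otimes c)\,Q(\gamma'\otimes c')=[\gamma(\rho)\gamma'(\rho)I]\,(\mathbf T_{cc'}-\mathbf T_c\mathbf T_{c'})\in\mathcal J.$$
By linearity and continuity, $F\mapsto Q(F)+\mathcal J$ is a \*-homomorphism $\mathcal F\to\mathcal T/\mathcal J$. Its range is closed by (C1) and contains the classes of the generators $\mathbf T_{ac}=Q(\gamma_a\otimes c)$. Hence it is onto, which proves (a).

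**Step 3: proof of (b).** If $F\in C_0(X)$, the blocks of $Q(F)$ are compact and have norms at most $\sup_y|F(\rho,y)|\to0$. So $Q(F)\in\mathcal J$.

For the converse, given $S=[S_\rho]$, define $\widetilde S(\rho,y)=\langle S_\rho\kappa_y,\kappa_y\rangle$, using the normalized kernels of $A_\rho$. If $S\in\mathcal J$, then $\widetilde S\in C_0(X)$, because $\|S_\rho\|\to0$ and $\kappa_y\to0$ weakly. It therefore suffices to show that
$$\widetilde{Q(F)}-F\in C_0(X)\qquad\text{for all }F\in\mathcal F.$$
By linearity and continuity we may take $F=\gamma\otimes c$. Since $\gamma$ factors out, we may take $\gamma=1$. By (4), $\widetilde{\mathbf T_c}(\rho,y)=\int c\circ\varphi_y\,dv_{\mu_\rho}$. Thus for every $R>0$,
$$|\widetilde{\mathbf T_c}(\rho,y)-c(y)|\le\omega_c(y,R)+2\|c\|_\infty\,v_{\mu_\rho}\{u:\beta(0,u)>R\}.\tag{11}$$
The last term tends to $0$ as $|\rho|\to\infty$, because $\int|u|^2dv_\mu=d/(d+1+\mu)$ by (3). Taking $R$ small shows that the left side tends to $0$ as $|\rho|\to\infty$, uniformly in $y$. For fixed $\rho$, taking $R$ large shows that it tends to $0$ as $|y|\to1$. This proves the claim.

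The homomorphism of Step 2 therefore has kernel $C_0(X)$, and
$$\mathcal T/\mathcal J\cong C(M)/C_0(X)=C(\Diamond).$$

**Step 4: proof of (c).** By (b), the irreducible representations that vanish on $\mathcal J$ are the evaluations at points of $\Diamond$, and these are distinct. Any other irreducible representation is nonzero on some ideal $E_\rho\mathcal J\cong\mathcal K(A_\rho)$, so it is equivalent to $\iota_\rho$ by (C2). The $\iota_\rho$ are infinite-dimensional, and they are mutually inequivalent because $\iota_\rho(E_\sigma)=\delta_{\rho\sigma}I$. ∎

## 5. The companion results

Nothing in this section is needed for Theorem 1. Let $\mathcal C$ be $\mathrm{BUC}(\mathbb B^d)$ or $\mathrm{VO}(\mathbb B^d)$, and let $\mathcal T(\mathcal C)=C^*(\mathbf T_c:c\in\mathcal C)$. The blocks of its elements depend only on $|\rho|$.

**Theorem 4** ([1, Theorems 4.3, 5.1 and 5.7]).

(a) *Every $S\in\mathcal T(\mathcal C)$ has a unique representation $S=[T_c^{\mu_\rho}+N_{|\rho|}]$ with $c\in\mathcal C$ and $\|N_j\|\to0$. Each $N_j$ lies in the semi-commutator ideal of $C^*(T_f^{\lambda+\ell+j}:f\in\mathcal C)$, and is compact if $\mathcal C=\mathrm{VO}$. The map $S\mapsto c$ is a \*-homomorphism onto $\mathcal C$.*

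(b) *The irreducible representations of $\mathcal T(\mathrm{VO})$ are, up to equivalence and without repetition, $S\mapsto T_c^{\lambda+\ell+j}+N_j$ for $j\in\mathbb Z_+$, and $S\mapsto c(t)$ for $t\in M(\mathrm{VO})$.*

*Proof.* (a) For $c\in\mathrm{BUC}$, (8) gives
$$\Omega_{\hat c}(z)\le b(x):=\int_{\mathbb B^n}\omega_c\big(\sqrt{1-|x|^2}\,\sinh\beta(0,u)\big)^2h(u)\,dv_\lambda(u).$$
The function $b$ is bounded and radial, and tends to $0$ as $|x|\to1$ by dominated convergence. For each $\varepsilon>0$ we thus have $b\le\varepsilon+C_\varepsilon(1-|x|^2)$ with some constant $C_\varepsilon$. Hence $\gamma_b\le\varepsilon+C_\varepsilon\gamma_0$, and so $\gamma_b\in c_0$. Lemma 3 and (2) now give
$$\|H_{\hat c}E_\rho\|^2\le C\gamma_b(\rho)\to0.$$
The identity in (10) holds for all bounded symbols. So the blocks of each $\mathbf T_{cc'}-\mathbf T_c\mathbf T_{c'}$ with $c,c'\in\mathcal C$ tend to $0$ in norm.

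Let $\mathcal N$ be the closed ideal of $\mathcal T(\mathcal C)$ generated by these semi-commutators. The blocks of any element of $\mathcal N$ tend to $0$ in norm and lie in the stated semi-commutator ideals. By (10), they are compact if $\mathcal C=\mathrm{VO}$.

By (C1), the \*-homomorphism $c\mapsto\mathbf T_c+\mathcal N$ maps onto $\mathcal T(\mathcal C)/\mathcal N$. This gives the representation of $S$. By (11) with small $R$, any such representation satisfies $c=\lim_{|\rho|\to\infty}\widetilde S(\rho,\cdot)$. So the representation is unique and the homomorphism is an isomorphism. Its inverse gives $S\mapsto c$.

(b) Every irreducible representation of a C\*-subalgebra is a subrepresentation of the restriction of an irreducible representation of the ambient algebra [11, Proposition 2.10.2]. The representations in Theorem 1(c) restrict on $\mathcal T(\mathrm{VO})$ to representations in our list. These are irreducible, by Step 1 in the infinite-dimensional case. So the list is complete.

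The characters are distinct by (a). By (3), the $j$-th infinite-dimensional representation sends $\mathbf T_{1-|y|^2}$ to an operator of norm $(\lambda+\ell+j+1)/(\lambda+n+j+1)$, which determines $j$. ∎

**Fredholm theory.** Let $S=[S_\rho]=Q(F)+K$ be a square matrix over $\mathcal T$. Unital C\*-subalgebras are inverse closed, so Theorem 1(b) shows that $S$ is Fredholm exactly when $F(t)$ is invertible for every $t\in\Diamond$. Thus
$$\operatorname{ess\,sp}S=\bigcup_{t\in\Diamond}\operatorname{sp}F(t).$$
(The range of $\det F$, which appears in [1, Proposition 6.7], should be replaced by this set for matrices of size greater than one, as $F=2I$ shows.)

If $S$ is Fredholm, an inverse modulo $\mathcal J$ shows that every $S_\rho$ is Fredholm and that all but finitely many are invertible. Hence
$$\operatorname{Ind}S=\sum_\rho\dim\mathscr H_\rho\cdot\operatorname{Ind}T^{\mu_\rho}_{F(\rho,\cdot)},$$
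with finitely many nonzero terms. In [1] the individual terms are then evaluated by quoting known index theorems, a step we leave unchanged.
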